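# Repetitions in balanced sequences via Farey pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dvořáková, Opočenská and Pelantová proved that the asymptotic repetition threshold of arbitrary sequences is 1. They also proved an "admissible tail" theorem for balanced sequences, and used it with a computer search to find the balanced threshold on $d\le10$ letters. We give short proofs of both theorems at full strength. We obtain the balanced threshold without a computer for all $d\le 8$, and for more than half of all even $d$, which proves a conjecture of Dvořáková and Pelantová. For $d=9,10$ we reprove the sharp upper bounds, but not the sharp lower bounds.

## 1. Results

For a sequence $\mathbf v$, let $e(n)$ be the supremum of the number of consecutive indices $i$ with $v_i=v_{i+n}$. The *asymptotic critical exponent* is
$$E^*(\mathbf v)=1+\limsup_{n\to\infty} e(n)/n .$$
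A sequence is *balanced* if the counts of each letter in two factors of equal length differ by at most 1. Let $RTB^*(d)$ be the infimum of $E^*$ over balanced sequences on $d$ letters. Put
$$T_d=2^{d-2}\bigl(RTB^*(d)-1\bigr),\qquad \tau=(1+\sqrt5)/2 .$$

A *constant gap sequence* is a periodic sequence in which each letter occupies one residue class. A *colouring* of a Sturmian sequence on $\{\mathtt a,\mathtt b\}$ replaces its successive $\mathtt a$'s and its successive $\mathtt b$'s by two constant gap sequences on disjoint alphabets. Throughout, $P,P'$ are their least periods, $\alpha$ is the frequency of $\mathtt a$, and
$$N=PP',\qquad \Gamma=P\mathbb Z\times P'\mathbb Z,\qquad \theta=\alpha/(1-\alpha).$$

### Previous work

The following values were found in [DOP].

| $d$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|---|---|---|
| $T_d$ | $\tau^2$ | $2+\sqrt2$ | $2\tau$ | $4$ | $\frac{3\sqrt{65}-5}5$ | $\frac{\sqrt{577}-15}2$ | $8\tau^{-2}$ | $40-16\sqrt5$ | $\frac{960-336\sqrt7}{19}$ |

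That paper also proves $T_d\ge1$, Theorem B below, and the infimum form of Theorem A. It relies on the theory of bispecial factors, return words and derived sequences in [DDP], on a list of the periods of constant gap sequences, and on computer reduction of graphs.

Binary sequences with $E^*=1$ were known earlier [Be, Ca]. For even $d$, let $\kappa_d$ be the unique number $2^{d/2-1}\tau^j$, $j\in\mathbb Z$, in $[\tau^2,\tau^3)$. Dvořáková and Pelantová [DP] proved $T_d\le\kappa_d$ and conjectured equality for infinitely many $d$. I know of no earlier exact value with $d>10$.

### What is proved here

**Theorem A.** Some uniformly recurrent binary sequence has $E^*=1$.

For the central theorem of [DOP], write $\theta=[0;b_1,b_2,\dots]$ with convergents $p_n/q_n$, and put
$$A_n=\begin{pmatrix}p_{n-1}&p_n\\q_{n-1}&q_n\end{pmatrix},\qquad \Delta_n=[b_{n+1};b_{n+2},\dots].$$
Fix $\beta>0$. A number $\Delta>1$ is *forcing* for a unimodular matrix $A$ if there are integers $m,k,\ell\ge0$, with $k+\ell>0$, such that

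1. $A(\ell,k+m\ell)^{T}\in\Gamma$;
2. $m+1<\Delta$ and $|\ell(\Delta-m)-k|<\Delta-m+1$;
3. $\varphi(\zeta):=\dfrac{1+m+\zeta}{k+\ell m+\ell\zeta}>\beta$ for all $0<\zeta<1$.

Condition 3 is equivalent to the three-case condition in [DOP], since $\varphi$ is constant or strictly monotone. Let $\mathcal D(A)$ be the complement in $(1,\infty)$ of the closure of the forcing numbers. The *graph of admissible tails* of [DOP] has classes of matrices as vertices. It has an edge $[A]\to[A\left(\begin{smallmatrix}0&1\\1&b\end{smallmatrix}\right)]$ labelled $b$ whenever $b=\lfloor\Delta\rfloor$ for some $\Delta\in\mathcal D(A)$.

**Theorem B.** If a colouring has $E^*\le1+\beta$, then $\Delta_n\in\mathcal D(A_n)$ for all large $n$. Hence the classes $[A_n]$ eventually follow a path in that graph, with labels $b_{n+1}$.

The next theorem is new. It disposes of most pairs $(P,P')$ at once.

**Theorem C.** For a colouring, put $c=N(E^*-1)$. If $c<3.385$, then $c\ge\tau^2$ and $c$ is an element of $\mathbb Z[\tau]$ of norm $\pm N$.

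**Theorem D.**

(i) $T_d\ge\tau^2$ for all $d\ge2$.

(ii) $T_d=\kappa_d$ whenever $d$ is even and $\kappa_d<3.385$. This holds for $d=2,4,8,12,16,18,\dots$, a set of density greater than $0.53$ among the even integers.

(iii) The table is exact for $2\le d\le8$ and gives upper bounds for $d=9,10$.

**What is not reproved.** For $d=9,10$, we reduce the lower bound to the four, respectively five, unordered pairs with $PP'=2^{d-2}$. For those pairs, the computer search of [DOP] remains the only proof I know. Nothing below depends on that search.

### Quoted facts

Besides basic continued fractions and the arithmetic of $\mathbb Z[\tau]$, we use three classical results.

* **Hubert [Hu].** The recurrent aperiodic balanced sequences are exactly the colourings.
* **Morse and Hedlund [MH].** After deleting a prefix, a Sturmian sequence has $\mathtt a$ at position $i$ exactly when $\lfloor(i+1)\alpha+\omega\rfloor>\lfloor i\alpha+\omega\rfloor$, for some $\omega$. Here $\alpha$ is irrational, and every irrational $\alpha\in(0,1)$ occurs.
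* **Simpson [Si].** If $\mathbb Z$ is partitioned into $k$ residue classes whose moduli have least common multiple $\prod p^{e_p}$, then $\sum e_p(p-1)\le k-1$.

Period $2^{k-1}$ is attained on $k$ letters by $i\mapsto\gcd(i,2^{k-1})$.

It suffices to consider colourings. Indeed, the orbit closure of a balanced sequence with finite $E^*$ contains a uniformly recurrent sequence. That sequence is balanced, aperiodic, and has no larger $E^*$.

## 2. Proof of Theorem A

Put $m_k=3^{k+1}(3k+1)$. For $i\ge1$ of 3-adic valuation $k$, set $v_i=1$ if $i\equiv3^k\pmod{m_k}$, and $v_i=0$ otherwise. Every position repeats periodically, so $\mathbf v$ is uniformly recurrent.

Suppose $v_i=v_{i+n}$ on a range of $e$ consecutive indices, where $m_K\le e<m_{K+1}$ and $K\ge1$. If $n$ had valuation $k\le K$, we could choose $i$ in the range so that one of $i,i+n$ is $3^k$ modulo $m_k$ and the other is $2\cdot3^k$ modulo $3^{k+1}$. Their letters would differ. So $3^{K+1}\mid n$.

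Taking $i\equiv3^k\pmod{m_k}$ now gives $m_k\mid n$ for every $k\le K$. Hence $n\ge3^{K+1}(3K+1)(3K-2)$, and $e/n=O(1/K)$. Therefore $E^*=1$. ∎

## 3. Repetitions and the rotation

For $g=(a,b)\in\mathbb Z^2$, put
$$x(g)=a+b,\qquad y(g)=\alpha(a+b)-a .$$
A *Farey pair* is a basis $r,s$ of $\mathbb Z^2$ with $x(r),x(s)>0$ and $y(r)y(s)<0$. Its *width* is $x(r)+x(s)$ and its *height* is $\max(|y(r)|,|y(s)|)$. It satisfies
$$x(r)|y(s)|+x(s)|y(r)|=1. \tag{1}$$

Let $R(\varepsilon)$ be the least $n$ such that $0,\alpha,\dots,(n-1)\alpha$ leave no gap longer than $\varepsilon$ in $\mathbb R/\mathbb Z$. The function $R$ is nonincreasing, and $R(\varepsilon)\ge1/\varepsilon$. We need the two-gap case of the classical three-distance theorem.

**Lemma 1.** For a Farey pair $r,s$, the number $R(\varepsilon)$ is at least the width if $\varepsilon<|y(r)|+|y(s)|$. It is at most the width if $\varepsilon$ is at least the height.

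*Proof.* Say $y(r)>0$. The integers $p=x(r)$ and $q=x(s)$ are coprime. On $\{0,\dots,p+q-1\}$, step from $j$ to $j+p$ if $j<q$, and to $j-q$ otherwise. This is a single cycle. Its steps advance $j\alpha$ by $y(r)$ or $|y(s)|$, and the total advance is 1 by (1). So these steps are the gaps. Deleting the last point merges one gap of each kind. ∎

**Lemma 2.** For a colouring,
$$E^*-1=\limsup\frac{R(|y(g)|)}{x(g)}\qquad\bigl(g\in\Gamma,\ |y(g)|<1,\ x(g)\to\infty\bigr).$$

*Proof.* The Sturmian factor of length $n=x(g)$ at position $i$ has letter counts $g$ exactly when $0\le\{i\alpha+\omega\}+y(g)<1$. This means that $|y(g)|<1$ and that $i\alpha+\omega$ avoids a certain half-open arc of length $|y(g)|$. The orbit is dense, so the longest run of such positions has $R(|y(g)|)-1$ members.

The Sturmian letters at $i$ and $i+n$ agree exactly when the factors of length $n$ at $i$ and $i+1$ have the same counts. If these counts $g$ lie in $\Gamma$, the colours agree too. Conversely, agreement of colours along a stretch containing $P$ letters $\mathtt a$ and $P'$ letters $\mathtt b$ forces $g\in\Gamma$. Every sufficiently long stretch contains that many.

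Thus $e(n)=\max R(|y(g)|)+O(1)$, where the maximum is over $g\in\Gamma$ with $x(g)=n$ and $|y(g)|<1$. An empty maximum counts as 0. ∎

## 4. Proof of Theorem B

Put $r=(p_n,q_n)$ and $s=mr+(p_{n-1},q_{n-1})$, with $0\le m<\Delta_n$. Then $y(s)=-(\Delta_n-m)y(r)$, so $r,s$ is a Farey pair. For $A_n$ and $\Delta_n$, conditions 1 and 2 give
$$g=kr+\ell s\in\Gamma,\qquad |y(g)|<|y(r)|+|y(s)| .$$
By Lemma 1,
$$\frac{R(|y(g)|)}{x(g)}\ge\frac{x(r)+x(s)}{kx(r)+\ell x(s)}=\varphi(\zeta_n),\qquad \zeta_n=\frac{p_{n-1}+q_{n-1}}{p_n+q_n}. \tag{2}$$

When $b_{n+1}\ge N$, we may take $(m,k,\ell)=(b_{n+1}-N,N,0)$. Since $E^*$ is finite, (2) and Lemma 2 show that $(b_n)$ is bounded. Hence $\zeta_n$ eventually stays in a compact set $K\subset(0,1)$.

For bounded $\Delta$, only finitely many triples satisfy conditions 2 and 3, and each defines an interval with rational endpoints. So if the irrational number $\Delta_n$ lies outside $\mathcal D(A_n)$, it is forcing. If this happened infinitely often, one triple would recur. Then (2) and Lemma 2 would give $E^*-1\ge\min_K\varphi>\beta$. ∎

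## 5. Proof of Theorem C

We now use the continued fraction belonging to $\Gamma$, rather than that of $\theta$. Write
$$\gamma=P'\theta/P=[a_0;a_1,a_2,\dots],$$
with convergents $i_n/j_n$. Note that $y(Pi,P'j)=(1-\alpha)P(j\gamma-i)$. Put
$$g_n=(Pi_n,P'j_n),\quad x_n=x(g_n),\quad y_n=|y(g_n)|,\quad \xi_n=\frac{x_{n-1}}{x_n},\quad\delta_n=\frac{y_{n-1}}{y_n}.$$
Then
$$\xi_n=\frac1{a_n+\xi_{n-1}},\qquad \delta_n=[a_{n+1};a_{n+2},\dots],\qquad x_ny_n(\xi_n+\delta_n)=N .$$

Suppose $g=(Pi,P'j)$ has $|y(g)|<1$ and $j_n\le j<j_{n+1}$. Best approximation gives $|y(g)|\ge y_n$. Also $x(g)\ge x_n-O(1)$, since $(1-\alpha)x(g)=P'j-y(g)$. So Lemma 2 becomes
$$c=\limsup c_n,\qquad c_n:=\frac{NR(y_n)}{x_n}\ge\xi_n+\delta_n. \tag{3}$$

Starting from $(1,0),(0,1)$, repeatedly replace the member with larger $|y|$ by the sum of the two. This gives a chain of Farey pairs whose intervals $[\text{height},\,|y(r)|+|y(s)|)$ partition $(0,1)$. Let $F_n$ be the pair whose interval contains $y_n$. By Lemma 1 its width is $R(y_n)$.

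Assume $c<C:=3.385$, and take $n$ large. Write $\xi=\xi_n$ and $\delta=\delta_n=a+\eta$, where $a=a_{n+1}$. Measure $x$ in units of $Cx_n/N$ and $|y|$ in units of $y_n$. The widths and heights of $F_{n-1},F_n,F_{n+1}$ are then at most
$$(\xi,\ a+\eta),\qquad(1,1),\qquad(a+\xi,\ \eta).$$
Let the members of $F_n$ have coordinates $(x,|y|)=(p,u)$ and $(q,v)$, with $p\le q$. Thus $p+q\le1$ and $u,v\le1$, and (1) reads
$$D:=pv+qu=(\xi+\delta)/C .$$

A backward step in the chain subtracts the $x$-coordinates and adds the $|y|$-coordinates. So if $F_{n-1}$ lies $j$ steps before $F_n$, then
$$\begin{aligned}
j\le1&\ \Longrightarrow\ q\le\xi,\\
j=2&\ \Longrightarrow\ \max(p,q-p)\le\xi\ \text{ and }\ 2u+v\le\delta,\\
j\ge3&\ \Longrightarrow\ 3u+v\le\delta .
\end{aligned}$$
In the last case,
$$D\le\max\Bigl(u,\frac{u+v}2\Bigr)\le\max\Bigl(\frac\delta3,\frac{\delta+2}6\Bigr). \tag{4}$$

There is also a symmetry. Replace each pair by its successor and exchange $x$ with $|y|$. This reverses the chain, exchanges width with height, and preserves $D$. Hence each bound on $D$ obtained from $F_{n-1}$ has a counterpart for $F_{n+1}$, with $\xi$ and $\eta$ exchanged.

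**Step 1: eventually $a=1$.** By (3), eventually $a\le3$, and so $\xi,\eta>1/4$. Then (3) excludes $a=3$. With partial quotients at most 2, all limit points of $\xi$ and $\eta$ lie in $[(\sqrt3-1)/2,\sqrt3-1]$. So eventually $0.366<\xi,\eta<0.7321$.

Suppose $a=2$. If both $F_{n-1}$ and $F_{n+1}$ are within one step of $F_n$, then $p,q\le\xi$ and $\min(u,v)\le\eta$. This gives $D\le1-(1-\xi)(1-\eta)$.

Otherwise, by symmetry, assume $j\ge2$. If $j\ge3$, then $D\le(2+\eta)/3$ by (4). If $j=2$, put $\sigma=p+q$. Both $2p$ and $q$ are at least $\sigma-\xi$, so
$$D=\sigma-p(1-v)-q(1-u)\le\sigma-\tfrac12(\sigma-\xi)(1-\eta)\le1-\tfrac12(1-\xi)(1-\eta).$$

In every case, up to exchanging $\xi$ and $\eta$,
$$C\ge\min\left\{\frac{2(2+\xi+\eta)}{1+\xi+\eta-\xi\eta},\ \frac{3(2+\xi+\eta)}{2+\eta}\right\}.$$
Each expression is monotone in either variable when the other is fixed. At the corners of $[0.366,0.7321]^2$, both exceed $3.3856$. This is a contradiction.

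**Step 2: eventually $j=1$.** Now $\delta=\tau$, $\xi\to1/\tau$, and $D\to\sqrt5/C>0.66$.

* If $j=0$, then $D\le p+q\le\xi<0.62$.
* If $j\ge3$, then $D<0.61$ by (4).
* If $j=2$, then $q\le(1+\xi)/2$, and $(u,v)$ is dominated by a convex combination of $(\tau/2,0)$ and $((\tau-1)/2,1)$. Hence $D\le\frac14\max(\tau(1+\xi),\tau+1)$, which tends to $\tau^2/4<0.655$.

All three cases are impossible.

**Step 3: the chain obeys the Fibonacci recurrence.** Return to the original units. Let $w_n$ be the sum of the members of $F_n$, and put $W_n=x(w_n)=R(y_n)$. By Step 2, $F_{n+1}$ consists of $w_n$ and a member of $F_n$. Hence either
$$w_{n+1}=w_n+w_{n-1}\qquad\text{or}\qquad W_{n+1}\le W_n+W_{n-2}.$$
From $\xi_n+\delta_n\le c_n<C$, we get $W_n\asymp\tau^n$ and, eventually, $W_{n-2}<0.94\,W_{n-1}$. The positive numbers $S_n=\tau^{-n}(\tau W_n+W_{n-1})$ satisfy
$$S_n-S_{n+1}=\tau^{-n}(W_n+W_{n-1}-W_{n+1}).$$
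This difference is zero in the first case and exceeds a positive constant in the second. So the second case occurs only finitely often.

**Step 4: the norm.** Both $y(w_n)$ and $y(g_n)$ eventually obey the Fibonacci recurrence and tend to 0. They are therefore geometric with ratio $-1/\tau$. Write $g_n=\lambda_0w_n+\lambda_1w_{n+1}$ for one large $n$, with integers $\lambda_0,\lambda_1$. Since $y$ is injective on $\mathbb Z^2$, the same identity holds for all later $n$.

Let $\lambda=\lambda_0+\lambda_1\tau$, with conjugate $\lambda'$. Then
$$N=|\det(g_n,g_{n+1})|=|\lambda_0^2+\lambda_0\lambda_1-\lambda_1^2|=|\lambda\lambda'| .$$
Since $x_n/W_n\to\lambda$, we get $c=N/\lambda=|\lambda'|$. Finally, $y_n=|\lambda'|\,|y(w_n)|$ is at least the height of $F_n=\{w_{n-2},w_{n-1}\}$, which is $\tau^2|y(w_n)|$. So $c\ge\tau^2$. ∎

## 6. Proof of Theorem D(i) and (ii)

For a colouring on at most $d$ letters, Simpson's bound shows that $N/2^{d-2}$ is a product of factors $1/2$ and $p/2^{p-1}$, with $p$ prime. So this ratio is $1$, or $3/4$, or at most $9/16$. Theorem C gives $c\ge\tau^2$ in all cases, which proves (i). Moreover,
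$$2^{d-2}(E^*-1)<4.511\quad\Longrightarrow\quad N=2^{d-2}. \tag{5}$$
Indeed, a ratio at most $9/16$ would give $c<2.54<\tau^2$. The ratio $3/4$ would give $c<3.385$ and an element of norm $\pm3\cdot2^{d-4}$. This is impossible because 3 is inert in $\mathbb Z[\tau]$.

Let $d$ be even, and take $P=P'=H=2^{d/2-1}$ and $\theta=1/\tau$. The Farey chain consists of pairs of consecutive Fibonacci vectors $f_n$, and $g_n=Hf_n$. If $\kappa_d=H\tau^j$, then $y_n=\kappa_d|y(f_{n+j})|$. Lemma 1 gives $R(y_n)=x(f_{n+j})$, so $c=\kappa_d$. This recovers the upper bound of [DP].

Suppose $\kappa_d<3.385$. A better colouring would have $N=H^2$ by (5), and its $c$ would have norm $\pm H^2$. Since 2 is inert and the units are $\pm\tau^j$, this would give $c=H\tau^j\in[\tau^2,\kappa_d)$ for some $j$, which is impossible.

Finally, $\log2/\log\tau$ is irrational. By equidistribution, the even $d$ with $\kappa_d<3.385$ have density $\log(3.385/\tau^2)/\log\tau>0.53$ among the even integers. ∎

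## 7. Proof of Theorem D(iii)

Part (ii) covers $d=2,4,8$. For the other $d$, by (5) and exchanging $\mathtt a$ with $\mathtt b$ if necessary, we may assume
$$P=H,\qquad P'=HM,\qquad H^2M=2^{d-2}.$$

### 7.1 A test

Let $L_n=\mathbb Z(i_n,i_{n-1})+M\mathbb Z^2$. For $z=(k,k')$, put $X(z)=k\xi_n-k'$ and $Y(z)=k\delta_n+k'$.

**Lemma 3.** Let $z=(k,k')$ and $z'=(\ell,\ell')$ be a basis of $L_n$, with $k\ge1$, $\ell\ge0$ and $X(z)>0>X(z')$. Put $W=H(X(z)-X(z'))$.

(a) If $Y(z+z')>P'$, then $c_n\ge W$.

(b) If $0<Y(z),Y(z')\le P'$, then $c_n\le W$.

*Proof.* The map $\psi(k,k')=(kg_{n-1}-k'g_n)/P'$ sends the basis $(i_n,i_{n-1}),\ M(j_n,j_{n-1})$ of $L_n$ to $\pm(0,1),\ \pm(1,0)$. It satisfies $x\circ\psi=x_nX/P'$ and $y\circ\psi=\pm y_nY/P'$. So if $Y(z),Y(z')>0$, then $\psi(z),-\psi(z')$ is a Farey pair, and Lemma 1 gives both claims.

In (a) this positivity is automatic. First, $Y(z')=\ell(\xi_n+\delta_n)-X(z')>0$. Second, $Y(z)\le0$ would give $M=kY(z')-\ell Y(z)>P'$. ∎

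The lattice $L_n$ is either $\{k'\equiv tk \bmod M\}$, called *state* $t$, or $\{k\equiv sk'\bmod M\}$ with $s$ even, called state $s^*$. We read $s^*$ as $1/s$. The *label* $a=a_{n+1}$ changes the state by
$$t\mapsto1/(a+t),\qquad s^*\mapsto s/(as+1)\pmod M .$$
The idea of pruning such residue states comes from [DOP].

### 7.2 Lower bounds

Assume $c<C$, where $C=3.5,\ 4,\ 4,\ 4.511$ for $d=3,5,6,7$ respectively. All statements concern large $n$.

**All labels are at most 3.** For $d\le6$ this follows from (3). For $d=7$, write $g_n=kr+\ell s$ and $g_{n-1}=k'r+\ell's$, where $F_n=\{r,s\}$. We have $k,\ell\ge0$, because $y_n<|y(r)|+|y(s)|$. Order $r,s$ so that $k\ell'-k'\ell=32$. Solving for $r,s$ gives
$$c_n=(k\xi_n-k')+(\ell'-\ell\xi_n),\qquad k\delta_n+k'\le32,\qquad \ell\delta_n+\ell'\le32,$$
with both brackets positive. Also $\max(k,\ell)\ge32/c_n>7$.

If $\delta_n>4$, then $\ell\le7$, so $k\ge8$ and $k'\le31-4k$. Since $-k'<c_n<5$, we get $k=8$ and $k'<0$. The integer $\ell'-k'=4-k'(8-\ell)/8$ is then at least 5. Hence $c_n>5$, a contradiction.

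It follows that $0.26<\xi_n<0.8$ and $\delta_n>1.26$. From now on we drop the subscripts on $\xi$ and $\delta$.

**Witnesses.** Write the vector $(k,k')$ as the unreduced fraction $k'/k$. A *witness* is an increasing list of such fractions covering the relevant range of $\xi$. Consecutive entries $k'/k,\ \ell'/\ell$ must form a basis of $L_n$ and satisfy
$$W=H\bigl((k-\ell)\xi+\ell'-k'\bigr)\ge C$$
for the relevant $\xi$ between them. Lemma 3(a) then gives
$$\delta<\frac{P'-k'-\ell'}{k+\ell}.$$
We record an upper bound $B$ for these quotients in square brackets. For large $n$, $\xi$ never equals a listed fraction $z$: otherwise $\psi(z)$ would be a nonzero integer vector with $x=0$ and $|y|<1$.

For example, take $(H,M)=(1,8)$ and state 4. The witness $0/2,\ 4/1$ has $W=4+\xi$ and gives $\delta<4/3$.

**The case $d=3$.** Here $(H,M)=(1,2)$. In state 1, the basis $-1/1,\ 2/0$ gives $c_n\ge3+\xi$, so state 1 is never entered by label 1. In state 0, the witness $-2/1,\ 2/0\ [2]$ forces exactly that move. State $0^*$ leads only to 0. So the state is always 1, every label is 2, and $c\ge3+(\sqrt2-1)=2+\sqrt2$.

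**The cases $d=5,6,7$.** A move $t\to t'$ with label $a$ requires
$$a+1/B(t')<B(t). \tag{6}$$
The lists below contain every state, with witnesses valid for $0.26<\xi<0.8$. States before `||`, or all states if that sign is absent, are eliminated in order: every move from such a state violates (6) or leads to an earlier state.

Two kinds of entry have no displayed witness. If $s^2\equiv0\pmod M$, then $s^*$ leads only to $s$. If $H=1$ and $t\equiv-j$ with $0\le j\le4$, the witness is $-j/1,\ (M-j)/1\ [j]$.

```
d = 5
(H,M) = (2,2)
  0: 0/1 2/1 [1];  0*;  1: -1/1 1/1 [2]
(H,M) = (1,8)
  0 [0];  0*;  7 [1];  6 [2];  4: 0/2 4/1 [4/3];  4*;
  3: -2/2 3/1 [7/3];  2: -2/3 2/1 [2];  6*: -1/2 3/2 [3/2];
  5 [3];  2*: -3/2 1/2 5/2 [5/2];  1: -2/6 1/1 [9/7]

d = 6
(H,M) = (4,1)
  0: 0/1 1/1 [3/2]
(H,M) = (2,4)
  0: 0/1 4/3 [1];  0*;  3: -1/1 2/2 [7/3];  2: 0/2 2/1 [2];
  2*;  1: -1/3 1/1 [2]
(H,M) = (1,16)
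  0 [0];  0*;  15 [1];  1: -1/15 1/1 [1];  8: 0/2 8/7 [1];  8*;
  11: -1/13 1/3 7/5 [1];  2*: -1/14 1/2 10/4 [1];
  2: -2/7 2/1 [2];  14 [2];  10*: -3/2 2/4 5/2 [17/6];
  14*: -1/2 6/4 [11/6];  13 [3];  4: 0/4 4/1 [12/5];  4*;
  3: -1/5 3/1 [7/3];  9: -1/7 2/2 [5/3];  7: -2/2 5/3 [13/5];
  6: -2/5 2/3 6/1 [2]
  ||  6*: -2/4 3/2 [5/2];  10: -2/3 4/2 [14/5];
  12*: -1/4 3/4 7/4 [7/4];  12: 0/4 4/3 [12/7];  5: -1/3 4/4 [13/7]
```

For $d=5$ nothing survives, so $T_5\ge4$. For $d=6$ only the cycle
$$6^*\xrightarrow1 10\xrightarrow2 12^*\xrightarrow1 12\xrightarrow1 5\xrightarrow1 6^*$$
survives. In state 10 we have $\xi\to[0;\overline{1,1,1,1,2}]=(\sqrt{65}-5)/5$. The basis $2/5,\ 4/2$ gives $c_n\ge2+3\xi$, so $T_6\ge(3\sqrt{65}-5)/5$.

```
d = 7
(H,M) = (4,2)
  ||  0: 0/1 2/2 [2];  1: 0/2 1/1 [7/3];  0*
(H,M) = (2,8)
  0: 0/1 8/7 [1];  0*;  1: 0/8 1/1 [5/3];  7: -1/1 4/4 [13/5];
  6: 0/4 2/3 4/2 [2];  2*: 0/8 1/2 7/6 [3/2]
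  ||  2: 0/4 2/1 [14/5];  3: -1/5 1/3 3/1 [3];  4: 0/2 4/3 [12/5];
  5: -1/3 2/2 [3];  6*: -1/2 3/2 [7/2];  4*
(H,M) = (1,32)
  0 [0];  0*;  31 [1];  1: -1/31 1/1 [1];  16: 0/2 16/15 [1];  16*;
  11: -1/29 1/3 15/13 [1];  2*: -1/30 1/2 21/10 [1];
  2: -2/15 2/1 [2];  30 [2];  30*: -1/2 11/10 [11/6];  29 [3];
  20: 0/8 4/5 [28/13];  4*: 1/4 10/8 [7/4];  3: 1/11 3/1 [7/3];
  26: 0/16 2/5 10/9 [10/7];  18*: 1/18 2/4 15/14 [29/22];
  17: 1/17 2/2 [29/19];  15: -2/2 9/7 [25/9];  14: -2/9 2/7 6/5 [2];
  22*: -1/10 3/2 [5/2];  21: -1/3 8/8 [25/11];  28 [4];
  10*: -3/2 7/6 [7/2];  9: -1/7 4/4 [29/11];  24: 0/4 8/7 [24/11];
  24*;  23: 1/7 5/3 [13/5]
  ||  4: 0/8 4/1 [28/9];  5: -2/6 3/7 5/1 [3];
  6: -2/5 4/6 10/7 [30/11];  7: -1/9 3/5 10/6 [15/7];
  8: 0/4 8/5 [8/3];  10: -2/3 6/7 [14/5];  12: 0/8 4/3 [28/11];
  13: 1/5 8/8 [23/13];  18: -2/7 4/2 [10/3];  19: -1/5 5/7 6/2 [7/3];
  22: 0/16 2/3 18/11 [30/19];  25: -3/5 4/4 [31/9];
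  27: -1/13 2/6 7/5 [23/11];  6*: 1/6 6/4 [5/2];  8*: 1/8 4/0 [27/8];
  12*: -2/8 3/4 11/4 [31/12];  14*: -2/4 5/6 [29/10];
  20*: -3/4 5/4 [15/4];  26*: -1/6 5/2 [7/2];  28*: -1/4 7/4 [13/4]
```

To finish $d=7$, we use the preceding labels to narrow the range of $\xi$.

*The pair $(4,2)$.* The states cycle as $0\xrightarrow1 1\xrightarrow1 0^*\to0$. A label at least 2 at $0^*$ gives $\xi<2/5$ at 0. The witness $0/1,\ 2/3\ [3/2]$ then contradicts $\delta=[1;1,\dots]$. So all labels are 1. At state 1 we then have $\xi>3/5$, and $1/3,\ 1/1\ [3/2]$ contradicts $\delta=\tau$.

*The pair $(2,8)$.* The remaining moves are
$$6^*\xrightarrow{1,3}2\xrightarrow1 3\xrightarrow1 4^*\xrightarrow{1,2,3}4\xrightarrow1 5\xrightarrow1 6^*,\qquad 2\xrightarrow2 4^*,\quad3\xrightarrow2 5,\quad4\xrightarrow2 6^* .$$

1. A label at least 2 at $4^*$ gives $\xi<1/2$ at 4. Then $0/2,\ 4/5\ [12/7]$ forces a move to 5, where $\xi>2/3$. There $3/7,\ 2/2\ [11/9]$ contradicts $\delta>1.26$. So the label at $4^*$ is 1. The labels from $4^*$ cannot begin $1,1,3$, so $\delta<7/4$ there.
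2. Since $B(6^*)=7/2$, label 3 at $6^*$ is followed by label 2. So state 3 is entered by labels $1,1$, and $1/2<\xi<2/3$. Then $1/3,\ 4/4\ [11/7]$ forces $\delta>7/4$ at $4^*$. Hence state 3 does not occur.
3. Entering state 2 by label 1 now gives $\xi>3/5$, and $2/5,\ 2/1\ [2]$ leaves no move. So the label at $6^*$ is 3.
4. At state 4 we now have $\xi=[0;1,2,3,\dots]>9/13$. Hence at $6^*$ either $\xi<13/35$ or $\xi>22/35$. The witness $-1/2,\ 2/4,\ 3/2\ [5/2]$ has $W>158/35>C$, and contradicts label 3.

*The pair $(1,32)$.* No surviving move enters 22, and only 22 leads to 7. The other moves are
$$26^*\xrightarrow3 6\xrightarrow2 8^*\xrightarrow{1,2}8\xrightarrow1 25\xrightarrow1 26^*\xrightarrow2 18,$$
$$18\xrightarrow2 20^*\xrightarrow{1,3}4\xrightarrow1 13\xrightarrow1 14^*\xrightarrow1 18\xrightarrow1 27\xrightarrow1 28^*\xrightarrow1 12\xrightarrow2 14^*\xrightarrow2 6,$$
$$12\xrightarrow1 5\xrightarrow1 6^*\xrightarrow1 10\xrightarrow2 12^*\xrightarrow2 12,\qquad 4\xrightarrow2 6^*,\qquad 25\xrightarrow2 19\xrightarrow1 20^*,\qquad25\xrightarrow3 28^*.$$
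Apply the following witnesses in order.

| State | Range of $\xi$ | Witness | Consequence |
|---|---|---|---|
| $12^*$ | $1/3<\xi<1/2$ | $1/12,\ 3/4\ [7/4]$ | delete $12^*,10,6^*,5$ |
| $25$ | $\xi>1/2$ | $1/9,\ 4/4\ [27/13]$ | its label is 1; delete $19$ |
| $12$ | $\xi>3/5$ | $4/11,\ 4/3\ [12/7]$ | delete $12,28^*,27$ |
| $18$ | $\xi>3/8$ | $2/9,\ 4/2\ [26/11]$ | the label at $20^*$ is 3 |
| $20^*$ | $\xi>14/37$ | $2/8,\ 5/4\ [25/12]$ | delete $20^*,18,4,13,14^*$ |

In the last row, $\xi$ is $[0;2,2,\dots]$ or $[0;2,1,1,1,3,\dots]$.

Only the cycle through $26^*,6,8^*,8,25$ remains. At $26^*$, the basis $4/8,\ 5/2$ gives $c_n\ge1+6\xi$. Hence $\xi<3/5$, which forces label 2 at $8^*$. Therefore $\xi\to[0;\overline{1,1,2,2,3}]=(\sqrt{577}-17)/12$ at $26^*$, and $T_7\ge(\sqrt{577}-15)/2$.

### 7.3 Upper bounds

The following examples are adapted from [DOP]. Each row lists bases for Lemma 3(b) over one period of the states, starting with the state $1/a_0$ at $n=0$.

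| $d$ | $(H,M)$ | $\gamma$ | Bases |
|---|---|---|---|
| 3 | $(1,2)$ | $[1;\overline2]$ | **(−1/1, 2/0)** |
| 5 | $(2,2)$ | $[1;\overline2]$ | **(−1/1, 1/1)** |
| 6 | $(1,16)$ | $[6;\overline{1,2,1,1,1}]$ | (4/8, 3/2), **(2/5, 4/2)**, (2/8, 3/4), (4/7, 4/3), (3/7, 4/4) |
| 7 | $(1,32)$ | $[26;\overline{3,2,2,1,1}]$ | **(4/8, 5/2)**, (2/11, 4/6), (1/8, 5/8), (0/4, 8/13), (9/17, 4/4) |
| 9 | $(8,2)$ | $[1;\overline1]$ | (3/5, 4/6), **(1/2, 4/6)**, (4/7, 2/3) |
| 10 | $(4,16)$ | $[12;\overline{1,1,1,1,1,1,1,2,1,2}]$ | (7/20, 12/32), (12/17, 20/27), (10/18, 17/29), (11/18, 18/28), (10/17, 18/29), (12/20, 17/27), (7/12, 20/32), (8/14, 12/19), (5/14, 14/36), **(8/12, 14/19)** |

At each position, $\delta_n$ is a periodic continued fraction, and $\xi_n$ tends to the one obtained by reading the period backwards. Substitution verifies the hypotheses of Lemma 3(b). For example, when $d=10$ the second vector always has $Y=32+12\sqrt7<64$.

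The bold basis has the largest limiting $W$ in its row. For $d=3,5,6,7$, this limit equals the lower bound already proved. For $d=9$ it is
$$8(3-4/\tau)=40-16\sqrt5 .$$
For $d=10$, the limit of $\xi$ at the bold position is $(12\sqrt7-18)/19$, so
$$W=4(6-7\xi)\longrightarrow\frac{960-336\sqrt7}{19}.$$
This completes the proof of Theorem D. ∎
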